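\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\allowdisplaybreaks

\begin{document}

\title[Post-Hopf algebras and Hopf braces without cocommutativity]
{Post-Hopf algebras, Hopf braces and the Yang-Baxter equation without cocommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

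\begin{abstract}
Li, Sheng and Tang attached a subadjacent Hopf algebra and a solution of the Yang-Baxter equation to every cocommutative post-Hopf algebra. We treat arbitrary post-Hopf algebras. The generalized Grossman-Larson product is always associative and has an antipode, and a permutation of the Sweedler indices in their formula always gives an operator satisfying the braid relation. This operator is invertible exactly when the antipode of the given Hopf algebra is. We then determine when the subadjacent algebra is a Hopf algebra, and show that every post-Hopf algebra comes from a relative Rota-Baxter operator with values in a cocommutative Hopf algebra. Finally we prove that every Hopf brace with bijective antipode, cocommutative or not, gives a solution of the Yang-Baxter equation. Both constructions, as well as the known one for Yetter-Drinfeld braces, are cases of a single theorem.
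\end{abstract}

\keywords{post-Hopf algebra, Hopf brace, relative Rota-Baxter operator, Yang-Baxter equation, braided Hopf algebra}
\subjclass[2020]{16T05, 16T25, 17B38}

\maketitle
\tableofcontents

\section{Introduction}

Many solutions of the Yang-Baxter equation come from two compatible multiplications on one object. For the set-theoretical problem posed by Drinfeld \cite{Dr}, this principle goes back to Etingof-Schedler-Soloviev \cite{ESS}, Lu-Yan-Zhu \cite{LYZ} and Soloviev \cite{So}, and it led to braces \cite{Ru} and skew braces \cite{GV}. Angiono, Galindo and Vendramin \cite{AGV} carried it over to Hopf algebras by means of Hopf braces. Li, Sheng and Tang \cite{LST} started instead from a post-Hopf algebra, that is, a Hopf algebra $H$ with an operation $\rhd$ modelled on the enveloping algebra of a post-Lie algebra. For cocommutative $H$ they proved that the generalized Grossman-Larson product $x*y=x_1(x_2\rhd y)$ defines a second Hopf algebra $H_\rhd$, with antipode $S_\rhd$, and that
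\begin{equation}\label{eq:LST}
R_0(x\ot y)=(x_1\rhd y_1)\ot\big(S_\rhd(x_2\rhd y_2)*x_3*y_3\big)
\end{equation}
solves the Yang-Baxter equation \cite[Theorems 2.4 and 4.7]{LST}.

Hopf braces and post-Hopf algebras are defined over arbitrary coalgebras, but the solutions in \cite{AGV,LST} are constructed only over cocommutative ones. Later work passed beyond this hypothesis by changing the objects. Guccione, Guccione and Valqui \cite{GGV} proved the braid relation for braiding operators on any Hopf algebra. These operators are equivalent to matched pairs of actions, to the Yetter-Drinfeld braces of Ferri and Sciandra \cite{FS}, and to the Yetter-Drinfeld post-Hopf algebras of Sciandra \cite{Sc}; see also \cite{Li1,Li2}. In that theory $H_\rhd$ is a Hopf algebra, the solution is a coalgebra homomorphism, and $H$ is replaced by a Hopf algebra in the category of Yetter-Drinfeld modules over $H_\rhd$. It does not cover all post-Hopf algebras or all Hopf braces (Examples \ref{ex:double} and \ref{ex:borel}). Other papers obtain Hopf braces under additional axioms \cite{BN,FGR}. Recent work on Hopf braces still has solutions only in the cocommutative case; see for instance \cite{BGS,GR}.

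In this paper we keep the original definitions and drop cocommutativity. For \emph{every} post-Hopf algebra, the product $*$ is associative, $S_\rhd$ is an antipode for it, and
\begin{equation}\label{eq:Rpost}
R(x\ot y)=(x_2\rhd y_1)\ot\big(S_\rhd(x_3\rhd y_2)*x_1*y_3\big)
\end{equation}
satisfies the braid relation (Theorem \ref{thm:post}). For \emph{every} Hopf brace $(H,\cdot,\circ)$, with antipodes $S$ and $S_\circ$, so does
\begin{equation}\label{eq:Rbrace}
R(x\ot y)=S(x_2)(x_3\circ y_1)\ot\Big(S_\circ\big(S(x_1)(x_4\circ y_2)\big)\circ x_5\circ y_3\Big)
\end{equation}
(Theorem \ref{thm:brace}). In both cases $R$ is invertible if and only if $S$ is, which is automatic when $H$ is finite-dimensional or pointed. For cocommutative $H$ these are the solutions of \cite{LST} and \cite{AGV}. The order of the indices matters: \eqref{eq:LST} fails the braid relation already on Sweedler's Hopf algebra.

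We also determine what remains of the subadjacent Hopf algebra. The algebra $H_\rhd$ is a Hopf algebra for the original coproduct if and only if $(x_1\rhd y)\ot x_2=(x_2\rhd y)\ot x_1$ (Theorem \ref{thm:criterion}). In general it need not be a Hopf algebra for any coproduct. However, it always has a cocommutative Hopf algebra quotient through which $\rhd$ factors, and the quotient map is a relative Rota-Baxter operator (Theorem \ref{thm:quotient}).

The solutions are obtained from one statement, Theorem \ref{thm:main}, about what we call generalized post-Hopf algebras. It also contains the braid relation for Yetter-Drinfeld braces, and it has a converse (Proposition \ref{prop:converse}). The plan of the proof is that of \cite{ESS,LYZ,So} and \cite[Theorem 2.3]{AGV}: one conjugates the solution given by the adjoint action, which is due to Woronowicz \cite{Wo}. The new point is that the commutation rules needed for this conjugation are forced by the axioms. We extract them by a cancellation argument of Eckmann-Hilton type. For operations that preserve both product and coproduct, the resulting rule is a known phenomenon, namely that quantum automorphisms of a Hopf algebra are classical \cite{KSW,BK,Ch}. We use the argument also for Hopf braces, whose action need not preserve the coproduct.

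Section \ref{sec:gen} introduces generalized post-Hopf algebras and their subadjacent algebras. Section \ref{sec:ybe} proves the main theorem and its converse. Section \ref{sec:post} applies it to post-Hopf algebras and relative Rota-Baxter operators. Section \ref{sec:brace} treats Hopf braces and gives examples coming from exact factorizations.

\vspace{2mm}\noindent
{\bf Convention.}
The ground field $\bk$ is arbitrary, algebras and their homomorphisms are unital, and $\Delta(x)=x_1\ot x_2$. For an operator $X$ on $H\ot H$, we let $X_{i,i+1}$ be its action on the factors $i,i+1$ of $H^{\ot n}$. The {\bf braid relation} is $X_{12}X_{23}X_{12}=X_{23}X_{12}X_{23}$. As in \cite{LST}, a {\bf solution of the Yang-Baxter equation} is an invertible operator satisfying it. Our references for Hopf algebras are \cite{Mon,Sw}. We use two standard facts freely: a bialgebra is a Hopf algebra if and only if its canonical map $x\ot y\mapsto x_1\ot x_2y$ is bijective, and for a Hopf algebra $H$ the bialgebra $H^{\op}$ is a Hopf algebra if and only if $S$ is bijective. Statements of \cite{LST} are numbered as in the arXiv version of March 2022.

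\section{Generalized post-Hopf algebras}\label{sec:gen}

This section begins with the properties of the Woronowicz operator that will be needed. We then define generalized post-Hopf algebras and construct their subadjacent algebras.

\subsection{Braided Hopf algebras and the Woronowicz operator}

By a {\bf braided Hopf algebra} we mean a Hopf algebra $(H,m,1,\Delta,\vep,S)$ in the prebraided category of left Yetter-Drinfeld modules over some Hopf algebra. Taking the latter to be $\bk$ gives the {\bf ordinary} Hopf algebras. The braided case is needed only to include Yetter-Drinfeld braces. Each $H^{\ot n}$ carries the braided tensor product algebra structure, of which we use just two properties.
\begin{enumerate}[(B1)]
\item Every tensor product of copies of $\id$, $\Delta$, $\vep$ and the unit $\bk\to H$ is an algebra homomorphism.
\item $(u'\ot1)(u\ot v)(1\ot v')=u'u\ot vv'$ for $u,u'\in H^{\ot r}$ and $v,v'\in H^{\ot s}$.
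\end{enumerate}

Define linear maps $\kappa,\kappa':H^{\ot2}\to H^{\ot2}$ and $\delta:H^{\ot2}\to H^{\ot3}$ by
\begin{gather*}
\kappa(x\ot y)=\Delta(x)(1\ot y)=x_1\ot x_2y,\qquad \kappa'(x\ot y)=(1\ot x)\Delta(y),\\
\delta(x\ot y)=x_1\ot\kappa'(x_2\ot y).
\end{gather*}
The map $\kappa$ has the inverse $x\ot y\mapsto x_1\ot S(x_2)y$. The {\bf Woronowicz operator} is $W=\kappa^{-1}\kappa'$. Writing $W(x\ot y)=y'\ot x'$, with summation understood, we see that $W$ is characterized by
\begin{equation}\label{eq:exchange}
(1\ot x)\Delta(y)=\Delta(y')(1\ot x').
\end{equation}
For ordinary $H$ we have $W(x\ot y)=y_1\ot S(y_2)xy_3$ and $\delta(x\ot y)=x_1\ot y_1\ot x_2y_2$.

The next lemma is not new; see \cite{Wo}, and \cite{Be} for the braided setting. A short proof is included.

\begin{lemma}\label{lem:W}
Let $H$ be a braided Hopf algebra.
\begin{enumerate}[{\rm(i)}]
\item $W$ satisfies the braid relation.
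\item $mW=m$, $(\id\ot\vep)W=\vep\ot\id$, $W(1\ot x)=x\ot1$, $W(x\ot1)=1\ot x$, and
$$W(m\ot\id)=(\id\ot m)W_{12}W_{23},\qquad W(\id\ot m)=(m\ot\id)W_{23}W_{12}.$$
\item $\delta W=(W\ot\id)\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $d_1(x)=x_1\ot x_2\ot x_3$, $d_2(x)=1\ot x_1\ot x_2$ and $d_3(x)=1\ot1\ot x$. Applying the algebra homomorphisms $\id\ot\Delta$, $\Delta\ot\id$ and $u\mapsto1\ot u$ to \eqref{eq:exchange} gives
$$d_j(x)d_i(y)=d_i(y')d_j(x'),\qquad 1\le i<j\le3.$$
The map $\theta(x\ot y\ot z)=d_1(x)d_2(y)d_3(z)$ equals $\kappa_{23}\kappa_{12}$, so it is bijective. Reorder the product $d_3(x)d_2(y)d_1(z)$ along $321\to231\to213\to123$ and along $321\to312\to132\to123$. The two results are the values of $\theta W_{12}W_{23}W_{12}$ and $\theta W_{23}W_{12}W_{23}$ at $x\ot y\ot z$, which proves (i).

(ii) The first two identities follow on applying $\vep\ot\id$ and $\id\ot\vep$ to \eqref{eq:exchange}. The next two follow on setting $x=1$ or $y=1$. For the last two, use \eqref{eq:exchange} twice in $(1\ot x)(1\ot y)\Delta(z)$ and in $(1\ot x)\Delta(y)\Delta(z)$.

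(iii) By (B1) and (B2),
\begin{align*}
(\kappa\ot\id)\delta(x\ot y)&=x_1\ot\big((x_2\ot1)(1\ot x_3)\Delta(y)\big)=(\id\ot\Delta)\kappa(x\ot y),\\
(\kappa'\ot\id)\delta(x\ot y)&=(1\ot x_1\ot1)\,d_3(x_2)d_1(y)=d_2(x)d_1(y)=(\id\ot\Delta)\kappa'(x\ot y).
\end{align*}
Hence $(\kappa\ot\id)\delta W=(\id\ot\Delta)\kappa'=(\kappa W\ot\id)\delta$, and we may cancel $\kappa\ot\id$.
\end{proof}

The following lemma will take the place of cocommutativity.

\begin{lemma}\label{lem:EH}
Let $H$ be a braided Hopf algebra and $E$ an algebra. Let $y\mapsto F_y$ and $y\mapsto G_y$ be algebra homomorphisms $H\to E$ such that $y\mapsto F_{y_1}G_{y_2}$ is also an algebra homomorphism. Then $\varphi:H\ot H\to E$, $\varphi(y\ot z)=F_yG_z$, is an algebra homomorphism.
\end{lemma}

\begin{proof}
By (B2), $\varphi\big((p\ot1)w(1\ot q)\big)=F_p\,\varphi(w)\,G_q$ for $p,q\in H$ and $w\in H\ot H$. The hypothesis $\varphi(\Delta(y)\Delta(z))=\varphi(\Delta(y))\varphi(\Delta(z))$ therefore reads
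$$F_{y_1}\,\varphi\big((1\ot y_2)(z_1\ot1)\big)\,G_{z_2}=F_{y_1}G_{y_2}F_{z_1}G_{z_2}.$$
Convolve on the left with $y\mapsto F_{S(y)}$ and on the right with $z\mapsto G_{S(z)}$. This gives $\varphi\big((1\ot y)(z\ot1)\big)=G_yF_z$. Thus $\varphi\big((p\ot y)(z\ot q)\big)=F_pG_yF_zG_q$, as required.
\end{proof}

\subsection{Generalized post-Hopf algebras and subadjacent algebras}

Let $H$ be a braided Hopf algebra and $\rhd:H\ot H\to H$ a linear map. Write
$$\alpha_x(y)=x\rhd y,\qquad J(x\ot y)=x_1\ot(x_2\rhd y),\qquad x*y=x_1(x_2\rhd y),$$
so that $m_*=mJ$ is the map $x\ot y\mapsto x*y$. Consider the following condition.
\begin{enumerate}[(P1)]
\item The map $\alpha$ has a convolution inverse $\beta$ in $\Hom(H,\End(H))$, and for all $x,y,z\in H$,
\begin{gather}
x\rhd(yz)=(x_1\rhd y)(x_2\rhd z),\label{eq:measure}\\
x\rhd(y\rhd z)=(x*y)\rhd z,\label{eq:action}\\
x\rhd1=\vep(x)1,\qquad1\rhd x=x,\qquad\vep(x\rhd y)=\vep(x)\vep(y).\label{eq:units}
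\end{gather}
\end{enumerate}
From now on $E$ denotes the convolution algebra $\Hom(H,H\ot H)$. If (P1) holds, then
$$D_y(x)=\Delta(x\rhd y),\qquad F^0_y(x)=(x\rhd y)\ot1,\qquad G_y(x)=1\ot(x\rhd y)$$
define three algebra homomorphisms $D,F^0,G:H\to E$. The operation $\rhd$ is a coalgebra homomorphism, for the usual tensor product coalgebra $H\ot H$, exactly when $D_y=F^0_{y_1}G_{y_2}$. We relax this by allowing any homomorphism in place of $F^0$.

\begin{defn}\label{def:gen}
A {\bf generalized post-Hopf algebra} is a braided Hopf algebra $H$ with a linear map $\rhd:H\ot H\to H$ satisfying (P1) and the following two conditions.
\begin{enumerate}[(P1),start=2]
\item There is an algebra homomorphism $F:H\to E$ with $D_y=F_{y_1}G_{y_2}$ for all $y\in H$.
\item $(x*y)_1\ot\alpha_{(x*y)_2}=(x_1*y_1)\ot\alpha_{x_2}\alpha_{y_2}$ in $H\ot\End(H)$ for all $x,y\in H$.
\end{enumerate}
\end{defn}

Since $\Delta(x*y)=\Delta(x_1)\Delta(x_2\rhd y)$, we always have
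\begin{equation}\label{eq:Deltastar}
\Delta(x*y)=(x_1\ot1)\,\kappa'J(x_2\ot y),\qquad \kappa'J(x\ot y)=(S(x_1)\ot1)\,\Delta(x_2*y).
\end{equation}
By (B2), condition (P3) is therefore equivalent to
\begin{equation}\label{eq:P3}
(\id\ot\alpha)\kappa'J(x\ot y)=(x_1\rhd y_1)\ot\alpha_{x_2}\alpha_{y_2}.
\end{equation}

Let $\alpha^{(n)}_x=\alpha_{x_1}\ot\cdots\ot\alpha_{x_n}\in\End(H^{\ot n})$ and $\alpha^{(0)}=\vep$. As in \cite[Theorem 2.3]{AGV}, define operators $J^{(n)}$ on $H^{\ot n}$ by
$$J^{(1)}=\id,\qquad J^{(n+1)}(x\ot v)=x_1\ot\alpha^{(n)}_{x_2}J^{(n)}(v),\quad v\in H^{\ot n}.$$
Then $J^{(2)}=J$, and for $n\ge1$,
\begin{equation}\label{eq:Jn}
J^{(n+2)}(x\ot y\ot v)=J(x_1\ot y_1)\ot\alpha^{(n)}_{x_2}\alpha^{(n)}_{y_2}J^{(n)}(v).
\end{equation}
Under (P1), $\alpha^{(n)}$ is a convolution product of $n$ convolution invertible maps. Hence every $J^{(n)}$ is bijective.

\begin{theorem}\label{thm:sub}
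Let $(H,\rhd)$ be a generalized post-Hopf algebra. Then $H_\rhd=(H,*,1)$ is an associative algebra, called the {\bf subadjacent algebra}, and $\vep:H_\rhd\to\bk$ is an algebra homomorphism. The map $S_\rhd(x)=\beta_{x_1}(S(x_2))$ satisfies
$$x_1*S_\rhd(x_2)=\vep(x)1=S_\rhd(x_1)*x_2.$$
\end{theorem}

\begin{proof}
The assertions about $1$ and $\vep$ follow from \eqref{eq:units}. We have
\begin{equation}\label{eq:Jm}
J(\id\ot m_*)=(\id\ot m)J^{(3)},\qquad J(m_*\ot\id)=(m\ot\id)J^{(3)}.
\end{equation}
Indeed, the first identity follows from \eqref{eq:measure}, and the second is (P3) in view of \eqref{eq:Jn}. Composing both with $m$ shows that $*$ is associative.

For $f$ in the convolution algebra $\Hom(H,H_\rhd)$, put $\hat f(x\ot y)=x_1\ot(f(x_2)*y)$. Then $f\mapsto\hat f$ is an injective algebra homomorphism into $\End(H\ot H)$, and $\widehat{\id}=\kappa J$ is bijective. Moreover,
$$x_1*S_\rhd(x_2)=x_1\,\alpha_{x_2}\beta_{x_3}(S(x_4))=\vep(x)1.$$
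So $\widehat{S_\rhd}$ is a right inverse of the bijection $\widehat{\id}$, and hence a left inverse. By injectivity, $S_\rhd(x_1)*x_2=\vep(x)1$.
\end{proof}

We record from this proof that
\begin{equation}\label{eq:can}
\kappa J(x\ot y)=x_1\ot(x_2*y),\qquad(\kappa J)^{-1}(x\ot y)=x_1\ot(S_\rhd(x_2)*y).
\end{equation}

\section{Solutions of the Yang-Baxter equation}\label{sec:ybe}

Here we prove that the operator
\begin{equation}\label{eq:R}
R=J^{-1}WJ=(\kappa J)^{-1}\kappa'J
\end{equation}
of a generalized post-Hopf algebra satisfies the braid relation. Afterwards we show that (P2) and (P3) are exactly the conditions under which $J^{(3)}$ intertwines $R$ and $W$. The first two lemmas draw the consequences of (P2) and (P3), respectively.

\begin{lemma}\label{lem:equiv}
In a generalized post-Hopf algebra, $W\alpha^{(2)}_x=\alpha^{(2)}_xW$ for all $x\in H$.
\end{lemma}

\begin{proof}
By (P2) and Lemma \ref{lem:EH}, there is an algebra homomorphism $\varphi:H\ot H\to E$ with $\varphi(\Delta(y))=D_y$ and $\varphi(1\ot y)=G_y$. Thus $\varphi\kappa(y\ot z)=D_yG_z$ and $\varphi\kappa'(y\ot z)=G_yD_z$. Evaluating these elements of $E$ at $x$, we get
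$$\big(\varphi\kappa(u)\big)(x)=\kappa\alpha^{(2)}_x(u),\qquad\big(\varphi\kappa'(u)\big)(x)=\kappa'\alpha^{(2)}_x(u),\qquad u\in H\ot H.$$
Since $\kappa W=\kappa'$, it follows that $\kappa\alpha^{(2)}_xW=\kappa'\alpha^{(2)}_x=\kappa W\alpha^{(2)}_x$. Now cancel $\kappa$.
\end{proof}

\begin{lemma}\label{lem:higher}
In a generalized post-Hopf algebra, for all $n\ge1$ and $x,y\in H$,
\begin{align}
(\id\ot\alpha^{(n)})\kappa'J(x\ot y)&=(x_1\rhd y_1)\ot\alpha^{(n)}_{x_2}\alpha^{(n)}_{y_2},\label{eq:h1}\\
(\id\ot\id\ot\alpha^{(n)})\delta J(x\ot y)&=J(x_1\ot y_1)\ot\alpha^{(n)}_{x_2}\alpha^{(n)}_{y_2}.\label{eq:h2}
\end{align}
In particular, $\alpha^{(n)}:H_\rhd\to\End(H^{\ot n})$ is an algebra homomorphism.
\end{lemma}

\begin{proof}
Since $\delta J(x\ot y)=x_1\ot\kappa'J(x_2\ot y)$, identity \eqref{eq:h1} implies \eqref{eq:h2} for the same $n$. For $n=1$, \eqref{eq:h1} is \eqref{eq:P3}. Suppose that it holds for $n$. In the proof of Lemma \ref{lem:W}(iii) we saw that $(\id\ot\Delta)\kappa'=(\kappa'\ot\id)\delta$. Hence
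\begin{align*}
(\id\ot\alpha^{(n+1)})\kappa'J(x\ot y)
&=(\id\ot\alpha\ot\alpha^{(n)})(\kappa'\ot\id)\delta J(x\ot y)\\
&\stackrel{\eqref{eq:h2}}{=}\big((\id\ot\alpha)\kappa'J(x_1\ot y_1)\big)\ot\alpha^{(n)}_{x_2}\alpha^{(n)}_{y_2}\\
&\stackrel{\eqref{eq:P3}}{=}(x_1\rhd y_1)\ot\alpha_{x_2}\alpha_{y_2}\ot\alpha^{(n)}_{x_3}\alpha^{(n)}_{y_3},
\end{align*}
which is \eqref{eq:h1} for $n+1$. For the last assertion, apply $\vep$ to the first factor of \eqref{eq:h1} and use $(\vep\ot\id)\kappa'=m$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(H,\rhd)$ be a generalized post-Hopf algebra, and let $R$ be given by \eqref{eq:R}.
\begin{enumerate}[{\rm(i)}]
\item $R$ satisfies the braid relation. More precisely,
\begin{equation}\label{eq:intertwine}
J^{(n)}R_{i,i+1}=W_{i,i+1}J^{(n)},\qquad1\le i<n.
\end{equation}
\item $m_*R=m_*$, $(\id\ot\vep)R(x\ot y)=x\rhd y$, $R(1\ot x)=x\ot1$, $R(x\ot1)=1\ot x$, and
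$$R(m_*\ot\id)=(\id\ot m_*)R_{12}R_{23},\qquad R(\id\ot m_*)=(m_*\ot\id)R_{23}R_{12}.$$
\item Suppose that $H$ is an ordinary Hopf algebra. Then $R$ is invertible if and only if $S$ is bijective, and $R^2=\id$ if and only if $H$ is commutative.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $n=2$, \eqref{eq:intertwine} is the definition of $R$. Next let $i=1$ and $n=r+2$ with $r\ge1$. Write $\delta(u)=u_{[0]}\ot u_{[1]}\in H^{\ot2}\ot H$, and define
$$\Xi(u\ot v)=u_{[0]}\ot\alpha^{(r)}_{u_{[1]}}(v),\qquad u\in H^{\ot2},\ v\in H^{\ot r}.$$
By \eqref{eq:Jn} and \eqref{eq:h2}, $J^{(n)}=\Xi\,(J\ot J^{(r)})$. By Lemma \ref{lem:W}(iii), $\Xi$ commutes with $W_{12}$. Therefore
$$J^{(n)}R_{12}=\Xi\,(WJ\ot J^{(r)})=W_{12}J^{(n)}.$$
The cases $i\ge2$ follow by induction on $n$. Indeed, $W_{i-1,i}$ commutes with each $\alpha^{(n-1)}_x$ by Lemma \ref{lem:equiv}, so
\begin{align*}
J^{(n)}R_{i,i+1}(x\ot v)&=x_1\ot\alpha^{(n-1)}_{x_2}J^{(n-1)}R_{i-1,i}(v)\\
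&=x_1\ot\alpha^{(n-1)}_{x_2}W_{i-1,i}J^{(n-1)}(v)=W_{i,i+1}J^{(n)}(x\ot v).
\end{align*}
As $J^{(3)}$ is bijective, the braid relation for $R$ follows from Lemma \ref{lem:W}(i).

(ii) We have $m_*R=mWJ=mJ=m_*$. By \eqref{eq:units}, $(\id\ot\vep)J=\id\ot\vep$, and $J$ fixes $1\ot x$ and $x\ot1$. So the next three identities follow from Lemma \ref{lem:W}(ii). By the same lemma, \eqref{eq:Jm} and \eqref{eq:intertwine},
\begin{align*}
JR(m_*\ot\id)&=W(m\ot\id)J^{(3)}=(\id\ot m)W_{12}W_{23}J^{(3)}=J(\id\ot m_*)R_{12}R_{23},\\
JR(\id\ot m_*)&=W(\id\ot m)J^{(3)}=(m\ot\id)W_{23}W_{12}J^{(3)}=J(m_*\ot\id)R_{23}R_{12}.
\end{align*}

(iii) The operator $R$ is invertible if and only if $\kappa'$ is. Now $\kappa'(x\ot y)=y_1\ot xy_2$ is the flip followed by the canonical map of $H^{\op}$, so it is bijective if and only if $S$ is. If $H$ is commutative, then $W$ is the flip and $R^2=\id$. Conversely, if $R^2=\id$, then $W^2=\id$. Applying $\id\ot\vep$ gives $S(y_1)xy_2=\vep(y)x$, whence $xy=y_1S(y_2)xy_3=yx$.
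\end{proof}

\begin{remark}
When $R$ is invertible, part (i) says that $R$ and $W$ define equivalent representations of every braid group, and part (ii) makes $H_\rhd$ an $R$-commutative algebra in the sense of Baez \cite{Ba}. The identities in (ii) involving $m_*$ and $1$ are those required of a braiding operator in \cite{GGV,Li1}. Here, however, $H_\rhd$ need not be a bialgebra and $R$ need not be a coalgebra homomorphism.
\end{remark}

\begin{prop}\label{prop:converse}
Let $H$ be a braided Hopf algebra and let $\rhd$ satisfy {\rm(P1)}. If $R=J^{-1}WJ$ satisfies \eqref{eq:intertwine} for $n=3$, then $(H,\rhd)$ is a generalized post-Hopf algebra.
\end{prop}

\begin{proof}
Applying $\vep\ot\id\ot\id$ to $J^{(3)}R_{23}=W_{23}J^{(3)}$ gives $\alpha^{(2)}_xWJ=W\alpha^{(2)}_xJ$. Hence $\kappa'\alpha^{(2)}_x=\kappa\alpha^{(2)}_xW$ for all $x$. This means that $G_yD_z=D_{z'}G_{y'}$ in $E$, where $W(y\ot z)=z'\ot y'$. Comparison with \eqref{eq:exchange} shows that the linear map $\varphi:H\ot H\to E$ defined by $\varphi\big(\Delta(y)(1\ot z)\big)=D_yG_z$ is an algebra homomorphism. So (P2) holds with $F_y=\varphi(y\ot1)$.

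Next apply $\id\ot\vep\ot\id$ to $J^{(3)}R_{12}=W_{12}J^{(3)}$ and evaluate at $x\ot y\ot z$. By \eqref{eq:action} and \eqref{eq:units},
$$(\id\ot\vep\ot\id)J^{(3)}=(\id\ot{\rhd})(\kappa J\ot\id),$$
so the left side becomes $(\id\ot{\rhd})\big(\kappa'J(x\ot y)\ot z\big)$. Since $(\id\ot\vep)W=\vep\ot\id$, the right side becomes $(x_1\rhd y_1)\ot\alpha_{x_2}\alpha_{y_2}(z)$. This is \eqref{eq:P3}, so (P3) holds.
\end{proof}

\section{Post-Hopf algebras and relative Rota-Baxter operators}\label{sec:post}

All Hopf algebras in this section are ordinary. We show that the main theorem applies to every post-Hopf algebra, and decide when the subadjacent algebra is a Hopf algebra. Then we turn to relative Rota-Baxter operators.

\subsection{Arbitrary post-Hopf algebras}

According to \cite[Definition 2.1]{LST}, a {\bf post-Hopf algebra} is a Hopf algebra $H$ with a coalgebra homomorphism $\rhd:H\ot H\to H$ such that \eqref{eq:measure} and \eqref{eq:action} hold and $\alpha$ is convolution invertible. The identities $x\rhd1=\vep(x)1$ and $1\rhd x=x$ then hold by \cite[Lemma 2.3]{LST}, whose proof works over any field. Thus (P1) is satisfied.

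\begin{theorem}\label{thm:post}
Every post-Hopf algebra $(H,\rhd)$ is a generalized post-Hopf algebra. Consequently $*$ is associative, $S_\rhd$ is an antipode for it, and
$$R(x\ot y)=(x_2\rhd y_1)\ot\big(S_\rhd(x_3\rhd y_2)*x_1*y_3\big)$$
has all the properties in Theorem \ref{thm:main}. In particular, $R$ satisfies the braid relation, and it is a solution of the Yang-Baxter equation if and only if $S$ is bijective.
\end{theorem}

\begin{proof}
Since $\rhd$ is a coalgebra homomorphism, (P2) holds with $F=F^0$. The elements $y\ot1$ and $1\ot z$ commute in $H\ot H$, so Lemma \ref{lem:EH} gives $F^0_yG_z=G_zF^0_y$. That is,
\begin{equation}\label{eq:hidden}
(x_1\rhd y)\ot(x_2\rhd z)=(x_2\rhd y)\ot(x_1\rhd z),\qquad x,y,z\in H.
\end{equation}
It follows that
\begin{equation}\label{eq:Lpost}
\begin{aligned}
\kappa'J(x\ot y)&=(x_2\rhd y_1)\ot x_1(x_3\rhd y_2)\\
&=(x_3\rhd y_1)\ot x_1(x_2\rhd y_2)=(x_2\rhd y_1)\ot(x_1*y_2).
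\end{aligned}
\end{equation}
Let the second factor act on $z\in H$. By \eqref{eq:action} and \eqref{eq:hidden} we obtain
$$(x_2\rhd y_1)\ot\big(x_1\rhd(y_2\rhd z)\big)=(x_1\rhd y_1)\ot\big(x_2\rhd(y_2\rhd z)\big).$$
This proves \eqref{eq:P3}, and hence (P3). Theorems \ref{thm:sub} and \ref{thm:main} now apply. The formula for $R$ follows from \eqref{eq:R}, \eqref{eq:can} and \eqref{eq:Lpost}.
\end{proof}

Identity \eqref{eq:hidden} is the form taken here by the rigidity results of \cite{KSW,BK,Ch}. The only Hopf algebra axiom for $H_\rhd$ that is still in question is the multiplicativity of $\Delta$. It is equivalent to a stronger version of \eqref{eq:hidden}. Below we use the element $j\in E$ given by $j(x)=1\ot x$, whose inverse is $x\mapsto1\ot S(x)$.

\begin{theorem}\label{thm:criterion}
For a post-Hopf algebra $(H,\rhd)$, the tuple $(H,*,1,\Delta,\vep,S_\rhd)$ is a Hopf algebra if and only if
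\begin{equation}\label{eq:cocentral}
(x_1\rhd y)\ot x_2=(x_2\rhd y)\ot x_1,\qquad x,y\in H.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:post}, the tuple is a Hopf algebra if and only if $\Delta(x*y)=(x_1*y_1)\ot(x_2*y_2)$ for all $x,y$. By \eqref{eq:Deltastar}, this is equivalent to
$$(1\ot x_1)\Delta(x_2\rhd y)=(x_1\rhd y_1)\ot x_2(x_3\rhd y_2),$$
that is, to $jD_y=F^0_{y_1}\,j\,G_{y_2}$ in $E$. We have $D_y=F^0_{y_1}G_{y_2}$, and $G$ has the convolution inverse $y\mapsto G_{S(y)}$. So the condition is equivalent to $jF^0_y=F^0_yj$ for all $y$, which is \eqref{eq:cocentral}.
\end{proof}

\begin{remark}
Condition \eqref{eq:cocentral} is one of the axioms of a brace triple in \cite[Section 2]{FGR}. There it is shown to give a Hopf algebra, in the presence of further axioms on the antipodes. Theorem \ref{thm:criterion} shows that for post-Hopf algebras it is necessary, and sufficient by itself.
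\end{remark}

\subsection{Relative Rota-Baxter operators}

Let $H$ and $B$ be Hopf algebras, and let $H$ be a left $B$-module bialgebra via $\rightharpoonup$. A {\bf relative Rota-Baxter operator} \cite[Definition 3.1]{LST} is a coalgebra homomorphism $T:H\to B$ with
$$T(x)T(y)=T\big(x_1(T(x_2)\rightharpoonup y)\big),\qquad x,y\in H.$$
By \cite[Theorem 3.3]{LST}, which does not assume cocommutativity, $x\rhd y=T(x)\rightharpoonup y$ is then a post-Hopf algebra structure on $H$. Here $\beta_x(y)=S_B(T(x))\rightharpoonup y$. Theorem \ref{thm:post} gives the following.

\begin{coro}
Let $T:H\to B$ be any relative Rota-Baxter operator. The product $x*_Ty=x_1(T(x_2)\rightharpoonup y)$ is associative, with antipode $S_T(x)=S_B(T(x_1))\rightharpoonup S(x_2)$. The operator
$$R(x\ot y)=\big(T(x_2)\rightharpoonup y_1\big)\ot\Big(S_T\big(T(x_3)\rightharpoonup y_2\big)*_Tx_1*_Ty_3\Big)$$
satisfies the braid relation, and it is invertible if and only if $S$ is bijective. \qed
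\end{coro}

In the opposite direction, \cite[Proposition 3.2]{LST} realizes a cocommutative post-Hopf algebra by the operator $\id:H\to H_\rhd$. This is impossible when \eqref{eq:cocentral} fails, but a quotient of $H_\rhd$ can be used instead. For actions of bialgebras, a factorization through a cocommutative quotient bialgebra is proved in \cite{Ch}. In our situation the acting algebra need not be a bialgebra, and an antipode has to be found as well.

\begin{theorem}\label{thm:quotient}
Let $(H,\rhd)$ be a post-Hopf algebra and $I=\bigcap_{n\ge0}\ker\alpha^{(n)}$. Then $*$ and $\Delta$ make $Q=H/I$ a cocommutative Hopf algebra. The projection $T:H\to Q$ is a relative Rota-Baxter operator for the action $T(x)\rightharpoonup y=x\rhd y$. Thus every post-Hopf algebra is induced by a surjective relative Rota-Baxter operator onto a cocommutative Hopf algebra.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:sub} and Lemma \ref{lem:higher}, each $\alpha^{(n)}$ is an algebra homomorphism on $H_\rhd$. So $I$ is an ideal of $H_\rhd$, contained in $\ker\vep$. Every finite-dimensional subspace of $Q$ is mapped injectively by a finite direct sum of the $\alpha^{(n)}$. Hence the algebra homomorphisms $\alpha^{(r)}\ot\alpha^{(s)}$, $r,s\ge0$, have zero common kernel on $Q\ot Q$. Since
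$$(\alpha^{(r)}\ot\alpha^{(s)})\Delta=\alpha^{(r+s)},$$
the map $(T\ot T)\Delta:H_\rhd\to Q\ot Q$ is an algebra homomorphism vanishing on $I$. Therefore $Q$ is a bialgebra. By \eqref{eq:hidden}, the operator $\alpha_{x_1}\ot\cdots\ot\alpha_{x_n}$ is unchanged by adjacent transpositions of the indices, and so by all permutations. Thus $\alpha^{(r)}_{x_1}\ot\alpha^{(s)}_{x_2}=\alpha^{(r)}_{x_2}\ot\alpha^{(s)}_{x_1}$, and $Q$ is cocommutative.

By \eqref{eq:can}, the canonical map of $Q$ is induced by the bijection $\kappa J$, so it is surjective. We claim that any cocommutative bialgebra $Q$ with surjective canonical map is a Hopf algebra. Surjectivity and bijectivity are unaffected by extension of scalars, so we may assume that $\bk$ is algebraically closed. Then $Q$ is pointed. It is the direct sum of its irreducible components $Q_g$, indexed by the monoid $\Gamma$ of group-like elements, and $Q_gQ_h\subseteq Q_{gh}$ \cite[Chapter VIII]{Sw}. The canonical map preserves each summand $Q_g\ot Q$, so $g\ot1$ is the image of an element of $Q_g\ot Q$. Applying $\vep\ot\id$ gives $1\in Q_gQ\subseteq\sum_hQ_{gh}$. Hence $gh=1$ for some $h\in\Gamma$, and $\Gamma$ is a group. The identity of $Q$ is thus convolution invertible on the coradical $\bk\Gamma$. By Takeuchi's lemma \cite[Lemma 5.2.10]{Mon} it is convolution invertible on $Q$, which proves the claim.

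Finally, $\rightharpoonup$ is well defined because $I\subseteq\ker\alpha$. It makes $H$ a $Q$-module bialgebra, since (P1) holds and $\rhd$ and $T$ are coalgebra homomorphisms. The Rota-Baxter identity is $T(x)T(y)=T(x*y)$.
\end{proof}

\section{Hopf braces and exact factorizations}\label{sec:brace}

In this last section we apply the main theorem to Hopf braces and Yetter-Drinfeld braces. Then we construct examples from exact factorizations. They show that the new solutions go beyond braiding operators on Hopf algebras, and that the statements of \cite{LST} do not extend verbatim.

\subsection{Arbitrary Hopf braces}

Let $H$ be a braided Hopf algebra. Let $H_\circ=(H,\circ,1,\Delta,\vep,S_\circ)$ be an ordinary Hopf algebra with the same unit and the same coalgebra, such that
\begin{equation}\label{eq:brace}
x\circ(yz)=(x_1\circ y)S(x_2)(x_3\circ z),\qquad x,y,z\in H.
\end{equation}
Put $x\rhd y=S(x_1)(x_2\circ y)$. If $H$ is ordinary, these data are a {\bf Hopf brace} \cite[Definition 1.1]{AGV}. A {\bf Yetter-Drinfeld brace} \cite[Definition 3.16]{FS} is another special case. There $H$ is a Hopf algebra in the category of Yetter-Drinfeld modules over $H_\circ$, with the action $\rhd$ and the adjoint coaction, and one further identity is imposed.

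\begin{theorem}\label{thm:brace}
In the above situation, $(H,\rhd)$ is a generalized post-Hopf algebra with $H_\rhd=H_\circ$, and
\begin{equation}\label{eq:Rgenbrace}
R(x\ot y)=(x_1\rhd y_1)_1\ot\Big(S_\circ\big((x_1\rhd y_1)_2\big)\circ x_2\circ y_2\Big).
\end{equation}
In particular, for every Hopf brace the operator \eqref{eq:Rbrace} has all the properties in Theorem \ref{thm:main}. It satisfies the braid relation, and it is a solution of the Yang-Baxter equation if and only if $S$ is bijective.
\end{theorem}

\begin{proof}
Clearly $x*y=x\circ y$. The identities \eqref{eq:units} are immediate, and \eqref{eq:measure} follows from \eqref{eq:brace}. Moreover,
\begin{align*}
(x\circ y)\circ z&=(x_1\circ y_1)\big((x_2\circ y_2)\rhd z\big),\\
x\circ(y\circ z)&\stackrel{\eqref{eq:measure}}{=}x_1(x_2\rhd y_1)\big(x_3\rhd(y_2\rhd z)\big)=(x_1\circ y_1)\big(x_2\rhd(y_2\rhd z)\big).
\end{align*}
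Convolving on the left with $x\ot y\mapsto S(x\circ y)$ gives \eqref{eq:action}, as in \cite[Lemma 1.8]{AGV}. Hence $\beta_x=\alpha_{S_\circ(x)}$ is a convolution inverse of $\alpha$, and (P1) holds. Condition (P3) follows from \eqref{eq:action}, because $\Delta$ is multiplicative for $\circ$.

It remains to verify (P2). By \eqref{eq:Deltastar},
\begin{equation}\label{eq:Lbrace}
\kappa'J(x\ot y)=(S(x_1)\ot1)\big((x_2\circ y_1)\ot(x_3\circ y_2)\big)=(x_1\rhd y_1)\ot(x_2\circ y_2).
\end{equation}
In the algebra $E$, with $j(x)=1\ot x$ as before, this reads $jD_y=F^0_{y_1}\,j\,G_{y_2}$. Therefore
$$D_y=F_{y_1}G_{y_2},\qquad\text{where }F_y=j^{-1}F^0_y\,j.$$
The map $F$ is an algebra homomorphism, being a conjugate of $F^0$. This proves (P2).

Convolution inverses are unique, so $S_\rhd=S_\circ$. Now \eqref{eq:Rgenbrace} follows from \eqref{eq:R}, \eqref{eq:can} and \eqref{eq:Lbrace}. For a Hopf brace we have $\Delta(x\rhd y)=S(x_2)(x_3\circ y_1)\ot S(x_1)(x_4\circ y_2)$, which turns \eqref{eq:Rgenbrace} into \eqref{eq:Rbrace}.
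\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item For a Yetter-Drinfeld brace, $\Delta(x\rhd y)=(x_1\rhd y_1)\ot(x_2\rhd y_2)$. So \eqref{eq:Rgenbrace} becomes
$$R(x\ot y)=(x_1\rhd y_1)\ot\big(S_\circ(x_2\rhd y_2)\circ x_3\circ y_3\big),$$
the braiding operator of \cite{GGV,FS,Sc,Li1}. We recover its braid relation.
\item Theorem \ref{thm:main}(i) extends \cite[Theorem 2.3]{AGV} to all Hopf braces and all Yetter-Drinfeld braces. For the latter, the braiding of $H$ must be built into $W$, as it is in \eqref{eq:exchange}. The criterion for $R^2=\id$ in Theorem \ref{thm:main}(iii) extends \cite[Corollary 2.5]{AGV} to all Hopf braces; its counterpart for Yetter-Drinfeld braces is due to Li \cite{Li1}.
\end{enumerate}
\end{remark}

\subsection{Exact factorizations}

Exact factorizations of groups give set-theoretical solutions \cite{WX,LYZ}, and Agore \cite{Ag} constructed Hopf braces from matched pairs of Hopf algebras. In the following version of this idea, one factor is only a coideal subalgebra.

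\begin{prop}\label{prop:fact}
Let $H$ be an ordinary Hopf algebra, $A$ a Hopf subalgebra with bijective antipode, and $N$ a subalgebra with $\Delta(N)\subseteq H\ot N$. Suppose that the multiplication $N\ot A\to H$ is bijective. Then
$$(na)\rhd y=\vep(n)S(a_1)ya_2,\qquad n\in N,\ a\in A,\ y\in H,$$
defines a generalized post-Hopf algebra with $(na)*y=nya$. Thus $H_\rhd\cong N\ot A^{\op}$ as algebras. It is a post-Hopf algebra if $A$ is cocommutative, and $(H,\cdot,*)$ is a Hopf brace if $N$ is a Hopf subalgebra.
\end{prop}

\begin{proof}
Define $\pi:H\to A$ by $\pi(na)=\vep(n)a$, so that $\alpha_x=\alpha_{\pi(x)}$. Since $\Delta(N)\subseteq H\ot N$,
\begin{equation}\label{eq:pi}
(\id\ot\pi)\Delta(na)=na_1\ot a_2.
\end{equation}
In particular, $\pi$ is a coalgebra homomorphism. This gives \eqref{eq:measure} and \eqref{eq:units}. As $\alpha_a\alpha_b=\alpha_{ba}$ for $a,b\in A$, the map $\beta_x=\alpha_{S_A^{-1}(\pi(x))}$ is a convolution inverse of $\alpha$. By \eqref{eq:pi}, $(na)*y=na_1S(a_2)ya_3=nya$. For $x=na$ and $y=n'b$ with $n'\in N$ and $b\in A$, we get $x*y=nn'ba$ and
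$$(x*y)_1\ot\alpha_{(x*y)_2}=nn'b_1a_1\ot\alpha_{b_2a_2}=(x_1*y_1)\ot\alpha_{x_2}\alpha_{y_2}.$$
This is (P3), and applying $\vep\ot\id$ gives \eqref{eq:action}.

For $x\in H$ and $a=\pi(x)$, put $F_y(x)=(a_2\rhd y)\ot S(a_1)a_3$. Then $F$ is the conjugate of $F^0$ by the invertible element $x\mapsto1\ot\pi(x)$ of $E$, so it is an algebra homomorphism. Moreover,
$$(F_{y_1}G_{y_2})(x)=S(a_2)y_1a_3\ot S(a_1)a_4S(a_5)y_2a_6=\Delta(S(a_1)ya_2).$$
So (P2) holds. If $A$ is cocommutative, then $F=F^0$, and $\rhd$ is a coalgebra homomorphism. If $N$ is a Hopf subalgebra, then $H_\rhd\cong N\ot A^{\op}$ also as coalgebras. Hence $H_\rhd$ is a Hopf algebra, and \eqref{eq:brace} follows from \eqref{eq:measure}.
\end{proof}

For $t\in\bk\setminus\{0,1\}$, let $U_t$ be the Hopf algebra generated by $g^{\pm1}$ and $e$, with
$$eg=t\,ge,\qquad\Delta(g)=g\ot g,\qquad\Delta(e)=e\ot1+g\ot e.$$
When $\mathrm{char}\,\bk\ne2$, Sweedler's Hopf algebra $H_4$ is the quotient of $U_{-1}$ by $g^2=1$, $e^2=0$.

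\begin{exam}\label{ex:double}
Let $A$ be a finite-dimensional Hopf algebra and $H=A^{*\mathrm{cop}}\bowtie A$ its Drinfeld double. Proposition \ref{prop:fact} gives a Hopf brace with $H_\circ\cong A^{*\mathrm{cop}}\ot A^{\op}$. Theorem \ref{thm:brace} then gives a solution $R$ of the Yang-Baxter equation on $H$.

For $A=H_4$ we have $e\rhd g=S(e)g+e=2e$. If $\rhd$ were a coalgebra homomorphism, we would get $\Delta(2e)=2e\ot g+g\ot2e$, which is false. Since $(\id\ot\vep)R={\rhd}$, the solution $R$ is not a coalgebra homomorphism. So it does not come from a matched pair of actions.
\end{exam}

\begin{exam}\label{ex:borel}
Take $H=U_t$, $N=\bk[e]$ and $A=\bk[g^{\pm1}]$. We obtain a post-Hopf algebra with $\alpha_e=0$, $g\rhd g=g$ and $g\rhd e=te$. Its subadjacent algebra is the commutative algebra $\bk[e]\ot\bk[g^{\pm1}]$, with $e*g=g*e=eg$. Condition \eqref{eq:cocentral} fails for $x=y=e$, so $(H,*,\Delta)$ is not a bialgebra. Thus $(H,\cdot,*)$ is neither a Hopf brace nor a Yetter-Drinfeld brace.

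By \eqref{eq:Lpost},
$$\kappa'J(e\ot y)=y_1\ot(e*y_2),\qquad\kappa'J(g\ot y)=(g\rhd y_1)\ot(g*y_2).$$
Comparing with \eqref{eq:can}, we find
\begin{equation}\label{eq:Jimbo}
\begin{aligned}
R(g\ot g)&=g\ot g,&\qquad R(g\ot e)&=t\,e\ot g+(1-t)\,g\ot e,\\
R(e\ot g)&=g\ot e,& R(e\ot e)&=e\ot e.
\end{aligned}
\end{equation}
Hence $R$ restricts to the span of $g$ and $e$, where it satisfies $(R-\id)(R+t\,\id)=0$. This restriction is a form of Jimbo's Hecke-type solution \cite{Ji}.
\end{exam}

\begin{exam}\label{ex:sweedler}
Let $\mathrm{char}\,\bk=0$, and take $H=H_4$, $N=\bk1+\bk e$ and $A=\bk1+\bk g$. This gives the post-Hopf algebra $(H_4,\rhd_0)$ of \cite[Example 2.11]{LST}. Its subadjacent algebra $\bk[e,g]/(e^2,g^2-1)$ is commutative and not reduced. By Cartier's theorem \cite[\S11.4]{Wa}, commutative Hopf algebras in characteristic $0$ are reduced. So $H_\rhd$ is not a Hopf algebra for any coproduct.

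The solution $R$ satisfies \eqref{eq:Jimbo} with $t=-1$. The operator $R_0$ of \eqref{eq:LST} is determined by $\kappa JR_0(x\ot y)=(x_1\rhd y_1)\ot(x_2*y_2)$. It agrees with $R$ on $g\ot g$, $g\ot e$ and $e\ot g$, but $R_0(e\ot e)=-e\ot e$. Consequently,
\begin{align*}
(R_0)_{12}(R_0)_{23}(R_0)_{12}(g\ot e\ot e)&=-e\ot e\ot g+2\,e\ot g\ot e-6\,g\ot e\ot e,\\
(R_0)_{23}(R_0)_{12}(R_0)_{23}(g\ot e\ot e)&=-e\ot e\ot g+2\,e\ot g\ot e+2\,g\ot e\ot e.
\end{align*}
Thus \eqref{eq:LST} does not satisfy the braid relation on $H_4$, whereas \eqref{eq:Rpost} does.
\end{exam}

\end{document}
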